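# Markov blankets in non-equilibrium steady states: a dichotomy for the sparse coupling conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian mechanics and the free-energy principle describe systems whose steady state has a Markov blanket. The sparse coupling conjecture asserts that large, sparsely coupled systems have such blankets. Exact blankets are known to fail away from equilibrium, so we allow an arbitrarily small conditional mutual information and determine when the conjecture then holds.

We consider diffusions on a family of bounded-degree graphs, with bounded Lipschitz constants and second moments per unit. We prove that most units have a blanket of bounded size, whatever the dynamics, if and only if the family is hyperfinite. This includes every finite-dimensional lattice, and requires neither rapid mixing, weak coupling nor proximity to equilibrium. On a lattice, a blanket of thickness $r$ leaks Fisher information $O(1/r)$ per unit, and the exponent is optimal. On every expander, by contrast, we construct a smooth system in which a positive fraction of the units have no approximate blanket smaller than half of the system. Linear systems never behave in this way.

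**Keywords:** Markov blanket; free-energy principle; non-equilibrium steady state; conditional mutual information; entropy production; hyperfinite graph; expander.

## 1 Introduction

Bayesian mechanics, as developed in Da Costa's thesis [1], divides the state of a stationary process into internal, blanket and external states $(\mu,b,\eta)$ satisfying
$$\mu\perp\eta\mid b .$$
This condition lets one describe internal states in terms of inference about external states. It concerns the steady-state density, which is rarely known. A physical model specifies only which variables enter the equations of motion of which others.

At equilibrium the drift is the gradient of the log-density, so absent couplings give conditional independence. Away from equilibrium this implication fails, already in small linear systems [5, 6]. The *sparse coupling conjecture* proposes that it is restored in sufficiently high-dimensional and nonlinear systems [1, Section 1.2.2], [2, 3, 4]. The generality claimed for the steady-state free-energy principle depends on it.

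The conjecture has been stated informally, and we give it the following quantitative meaning. Fix a tolerance $\varepsilon>0$. Can most parts of a sparsely coupled system be given a blanket with $I(\mu;\eta\mid b)\le\varepsilon$, whose size does not grow with the system?

We show that the answer is positive for all dynamics exactly when the coupling graphs are *hyperfinite*, meaning that they can be cut into bounded pieces by deleting a small fraction of their edges. Systems with short-range interactions in physical space are of this kind. High dimension alone is not sufficient, and on the remaining graphs it is nonlinearity that destroys blankets.

### 1.1 Outline and contribution

**Section 2.** We define approximate blankets and state the dichotomy (Theorem 1).

**Section 3.** We bound the leak through a blanket by the size of its outer boundary (Theorem 2). This gives the rate $1/r$ on lattices (Corollary 3), whose exponent is optimal (Proposition 4). We relate the leak to free-energy gradients and entropy production.

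**Section 4.** We construct steady states without blankets on expanders (Theorem 6), and show that linear systems have blankets on all bounded-degree graphs (Proposition 7).

**Sections 5 and 6.** We discuss the scope of the results and give the proofs.

### 1.2 Related work

Blankets over *paths* follow from sparse coupling [1, Chapter 4], [8, 9]. For blankets over *states*, Heins and Da Costa [3] gave conditions on the solenoidal flow and the Hessian of the log-density. Sakthivadivel [4] obtained weak blankets by treating these two objects as sparse and random. Both approaches make assumptions about the unknown steady state. Aguilera et al. [7] observed numerical failures in six-dimensional nonlinear systems and left high dimensions open.

In many-body physics, decay of conditional mutual information has been derived from rapid mixing together with frustration-freeness [10], and power-law tails are predicted at non-equilibrium critical points [11]. Gopalakrishnan [12] relates long-range conditional information to entropy production. He also notes that discrete-time dynamics can sustain it by repeatedly preparing and resetting a state, an idea that our construction shares.

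Several other ingredients have precedents. Comparing bulk dissipation with a boundary flux goes back to Holley [13]. For a partition into two cells, identity (3) below is closely related to known relations between forward and backward transfer entropy [14, 15]. El Alaoui and Montanari [16] found a contrast between amenable graphs and random regular graphs in static estimation problems. Our counterexample uses the entropy-increasing local maps on non-amenable graphs discovered by Ornstein and Weiss [17]; see also [18].

### 1.3 Notation

$G=(V,E)$ is a finite graph with $n$ vertices, called *units*, and degrees at most $\Delta$. For $A\subset V$, let $N_r[A]$ be the set of units within distance $r$ of $A$, and let $N[A]=N_1[A]$. The *shell* of thickness $r$ is $B_r(A)=N_r[A]\setminus A$. We identify $v$ with $\{v\}$. We write $\partial A$ for the set of edges leaving $A$, $\nabla^2$ for the Euclidean Laplacian and $\mathrm H$ for Shannon entropy. Constants $c,C>0$ may change from line to line.

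## 2 Sparse coupling and approximate Markov blankets

**Definition (System on a graph).** Each unit has a state $x_v\in\mathbb R^d$. A *system on $G$* is a stationary solution, with finite second moments, of
$$dx_v=f_v(x)\,dt+\sqrt2\,dw_v,\qquad v\in V. \tag{1}$$
Here the $w_v$ are independent Brownian motions, $f$ is smooth and globally Lipschitz, and $f_v$ depends only on $x_{N[v]}$. The system is *$L$-regular* if $d\le L$, every $f_v$ is $L$-Lipschitz, and $\mathbb E|x_v|^2\le L^2$ for all $v$.

Constant non-degenerate noise at each unit can be brought to this form by a linear change of coordinates. The stationary law is unique and has a smooth positive density $p$. We write $p_P$ for its marginal on $P\subset V$, and $s=\nabla\log p$ for its score.

**Definition (Leak).** Let $A,B\subset V$ be disjoint, and put $\mu=x_A$, $b=x_B$, $\eta=x_{V\setminus(A\cup B)}$. The *Shannon leak* and *Fisher leak* are
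$$I(A\mid B)=I(\mu;\eta\mid b),\qquad J(A\mid B)=\mathbb E\,|\nabla_\mu\log p(\eta\mid\mu,b)|^2 .$$
We call $B$ an *$\varepsilon$-blanket* of $A$ if $I(A\mid B)\le\varepsilon$.

Either leak vanishes precisely when $b$ is an exact Markov blanket. We check in Section 6.1 that
$$J(A\mid B)=\sum_{v\in A}\mathbb E\,\big|s_v-\mathbb E[s_v\mid x_{A\cup B}]\big|^2 . \tag{2}$$
In particular, $J(A\mid B)$ decreases as $B$ grows.

**Definition (Hyperfiniteness [19]).** A family $\mathcal G$ of finite graphs is *hyperfinite* if for every $\varepsilon>0$ there is $K$ such that each $G\in\mathcal G$ can be split into components of size at most $K$ by deleting at most $\varepsilon n$ edges.

Finite subgraphs of $\mathbb Z^D$ are hyperfinite, as are planar graphs of bounded degree. Expanders of growing size are not.

**Theorem 1 (Dichotomy).** *Let $\mathcal G$ be a family of finite graphs with degrees at most $\Delta$. The following are equivalent.*

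*(i) $\mathcal G$ is hyperfinite.*

*(ii) For all $L,\ell$ and $\varepsilon>0$ there is $r$ with the following property. In every $L$-regular system on a graph in $\mathcal G$, for all but $\varepsilon n$ units $v$, the ball $A=N_\ell[v]$ has the shell $B_r(A)$ as an $\varepsilon$-blanket.*

*(iii) For all $L$ and $\varepsilon>0$ there is $K$ with the following property. In every $L$-regular system on a graph in $\mathcal G$, all but $\varepsilon n$ units have a $1$-blanket consisting of at most $K$ units.*

The proof is completed in Section 6.6. The thickness in (ii) depends on the dynamics only through $L$, so the result holds at critical points and under phase coexistence. Statement (iii) asks for much less, since it permits a leak of one nat and a blanket placed anywhere in the graph.

## 3 An area law for steady states

### 3.1 Time reversal preserves the coupling across a partition

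The time-reversed system has drift $\bar f=2s-f$ [1, Chapter 2]. This drift generally couples all units to one another. The total strength of these couplings is nevertheless constrained.

Let $\mathcal P$ be a partition of $V$, let $P(v)$ be the cell containing $v$, and put $\partial\mathcal P=\{v:N[v]\not\subset P(v)\}$. For a vector field $g$, set $g_v^\perp=g_v-\mathbb E[g_v\mid x_{P(v)}]$. Define the *coupling strength*
$$M=\max_v\mathbb E\,\big|f_v-\mathbb E[f_v\mid x_v]\big|^2 .$$
An $L$-regular system has $M\le\Delta L^4$, as one sees by setting the neighbouring states to zero in $f_v$.

**Theorem 2 (Area law).** *For every system on a graph and every partition $\mathcal P$,*
$$\sum_v\mathbb E|\bar f_v^\perp|^2=\sum_v\mathbb E|f_v^\perp|^2, \tag{3}$$
$$\sum_v J\big(v\mid P(v)\setminus v\big)\le M\,|\partial\mathcal P| . \tag{4}$$
*Moreover, $J(A\mid B)\le\frac M2\,|\partial(A\cup B)|$ whenever $N[A]\subset A\cup B$.*

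The proof is in Section 6.1. The entropy of the whole system is constant in time, and so is the entropy of each cell. Subtracting these balances leaves only the couplings between cells.

### 3.2 Blankets on lattices

**Corollary 3.** *Every system on the discrete torus $(\mathbb Z/m\mathbb Z)^D$ satisfies, for all $r\ge1$,*
$$\frac1n\sum_vJ\big(v\mid B_r(v)\big)\le\frac{4D^2M}{r}.$$
*If the drift is translation invariant, then $J(A\mid B_r(A))\le 4D^2M|A|/r$ for every $A$.*

**Proposition 4 (Optimality of the exponent).** *For every $\delta>0$ there are $c,M_0>0$ with the following property. For every $r\ge1$, some translation-invariant linear system on a cycle has $M\le M_0$ and $J(v\mid B_r(v))\ge c\,r^{-1-\delta}$.*

These are proved in Sections 6.1 and 6.2. Neither statement restricts $d$ or the second moments. Under $L$-regularity, the Fisher leak also controls the Shannon leak.

**Proposition 5.** *In an $L$-regular system there is $C=C(\Delta,L,|A|)$ such that, for all $B$ and all $R\ge1$,*
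$$I(A\mid B)^2\le C\Big(\mathbb P(|x_A|>R)+e^{CR^2}\sqrt{J(A\mid B)}\Big).$$

The proof, in Section 6.3, requires no logarithmic Sobolev inequality. For translation-invariant $L$-regular lattice systems and fixed $A$, it gives $I(A\mid B_r(A))=O((\log r)^{-1/2})$, uniformly in the size of the system. If the units have uniformly Gaussian tails, the bound improves to a negative power of $r$.

### 3.3 Free energy and entropy production

Suppose that $N[A]\subset A\cup B$, and let $\mathcal F(\mu,b)=-\log p_{A\cup B}(\mu,b)$. This is the variational free energy evaluated at the exact posterior [1, Chapter 4]. By (2), the Helmholtz decomposition $f=s+f^{\mathrm{irr}}$ gives
$$f_A=-\nabla_\mu\mathcal F+f_A^{\mathrm{irr}}+\mathrm{err},\qquad \mathbb E|\mathrm{err}|^2=J(A\mid B).$$
Thus our bounds control the error made in describing the reversible internal flow as a descent on free energy.

The entropy production rate is $e_p=\mathbb E|f-s|^2$ [1, Chapter 2]. Since $f_A$ is a function of $(\mu,b)$, the contribution of the internal units splits orthogonally:
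$$\mathbb E|f_A-s_A|^2=\mathbb E|f_A+\nabla_\mu\mathcal F|^2+J(A\mid B).$$
The Fisher leak is therefore the part of their entropy production that is missed by using the marginal $p_{A\cup B}$. On a lattice, the drift and the marginals on balls of radius $r$ determine $e_p/n$ to within $4D^2M/r$.

## 4 Steady states without Markov blankets

**Definition.** A graph with $n\ge2K$ vertices is an *$(h,K)$-expander* if
$$|\partial S|\ge h\min\big(|S|,\,K^{1/4}|S|^{3/4}\big)\qquad\text{whenever }|S|\le n/2 .$$
A graph with edge expansion $h$ satisfies this with $K=\lfloor n/2\rfloor$.

**Theorem 6.** *For all $\Delta$ and $h\in(0,1]$ there is $c>0$, and for every $I_0>0$ there is $L=L(\Delta,h,I_0)$, with the following property. Every $(h,K)$-expander with degrees at most $\Delta$ carries an $L$-regular system and a set $V_0$ of at least $cn$ units such that*
$$I(A\mid B)\ge I_0\qquad\text{whenever }A\cap V_0\ne\emptyset\text{ and }|A\cup B|\le K .$$

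The proof is in Section 6.4. Each unit contains a clock, $k$ fast sources and $k+1$ slow registers. Once per cycle, the registers record integer combinations of the phases of nearby sources. The sources then forget these phases.

The $(k+1)n$ recorded phases have only $kn$ degrees of freedom, so many of them can be predicted from all the others. However, expansion ensures that a set of at most $K$ units has read more sources than it has registers. Within such a set, the phases of a typical unit cannot be predicted.

The construction is necessarily nonlinear, as the next result shows (see Section 6.5).

**Proposition 7 (Linear systems).** *For systems with linear drift, statement (ii) of Theorem 1 holds for the family of all graphs with degrees at most $\Delta$.*

## 5 Discussion

**Where blankets come from.** On hyperfinite graphs, the conditional independence assumed in Bayesian mechanics follows from the equations of motion, to any prescribed accuracy. The blanket may have to be thicker than the range of the interactions. On other graphs, sparsity alone gives no such guarantee.

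**What blankets do not provide.** Interpreting internal states as *encoding* a posterior also requires a synchronisation map [1, Chapter 3]. Our results do not supply one.

**Open questions.** The systems in Theorem 6 are designed for the purpose, and we do not know what happens for randomly chosen dynamics on expanders. We have not determined the optimal rate for the Shannon leak. Our positive results also use non-degenerate white noise, which leaves hypoelliptic systems and coloured noise open.

## 6 Addendum: Proofs

### 6.1 The area law

We use the following theorem of Bogachev and Röckner [20, Theorem 3.1.2]. *Let $\rho$ be a probability measure on $\mathbb R^j$, and let $g\in L^2(\rho)$ be a vector field with $\int(\nabla^2\varphi+g\cdot\nabla\varphi)\,d\rho=0$ for all $\varphi\in C_c^\infty$. Then $\rho$ has a density in $W^{1,1}$, and $\nabla\rho/\rho$ is the orthogonal projection of $g$ onto the closure of $\{\nabla\varphi:\varphi\in C_c^\infty\}$ in $L^2(\rho)$.*

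*Proof of (2) and Theorem 2.* We have $f\in L^2(p)$. By Itô's formula and stationarity, each marginal $p_P$ satisfies the hypothesis above with $g=\mathbb E[f_P\mid x_P]$. Hence
$$\mathbb E|\nabla\log p_P|^2=\mathbb E[f_P\cdot\nabla\log p_P]. \tag{5}$$
Since $p\in W^{1,1}$, differentiation commutes with marginalisation. Thus $\nabla_v\log p_P=\mathbb E[s_v\mid x_P]$ for $v\in P$, which proves (2).

Sum (5) over the cells and subtract the result from (5) for $P=V$. By orthogonality of conditional expectation,
$$\mathbb E|s^\perp|^2=\mathbb E[f\cdot s^\perp]=\mathbb E[f^\perp\cdot s^\perp].$$
Expanding $\mathbb E|2s^\perp-f^\perp|^2$ now gives (3).

We have $f_v^\perp=0$ outside $\partial\mathcal P$, and $\mathbb E|f_v^\perp|^2\le M$ for all $v$. By Cauchy–Schwarz, $\mathbb E|s^\perp|^2\le\mathbb E|f^\perp|^2\le M|\partial\mathcal P|$, which is (4).

Finally, partition $V$ into $A\cup B$ and its complement. For $v\in A$ we have $\bar f_v^\perp=2s_v^\perp$. So (3) gives $4J(A\mid B)\le M|\partial\mathcal P|\le2M|\partial(A\cup B)|$. ∎

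*Proof of Corollary 3.* Put $j=\lfloor r/D\rfloor+1$. If $j\ge m$, then $N_r[v]=V$ and the leak vanishes. Otherwise, cut each coordinate circle into at most $2m/j$ arcs of at most $j$ points. The resulting boxes have diameter at most $r$, and $|\partial\mathcal P|\le4Dn/j\le4D^2n/r$. Now apply (4).

If the drift is translation invariant, then so is $p$, by uniqueness. The second claim follows from
$$J(A\mid B_r(A))\le\sum_{v\in A}J(v\mid B_r(v)), \tag{6}$$
which is a consequence of (2). ∎

### 6.2 Optimality of the exponent

*Proof of Proposition 4.* Fix an integer $\ell\ge1/(2\delta)$. Constants in this proof depend only on $\ell$. Let $\nu>0$ be small. On a long cycle of sites, take complex fields $z$ and $u_j$, for $1\le j\le\nu^{1/(2\ell)-1}$. Their Fourier modes at frequency $\omega\in[-\pi,\pi]$ obey
$$dz=\Big(-(\alpha+\mathrm i\sin\omega)z+\nu\sum_ju_j\Big)dt+\sqrt2\,dw,\qquad du_j=-\nu(1+\mathrm ij)u_j\,dt+\sqrt2\,dw_j,$$
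where $\alpha=\nu+(1-\cos\omega)^\ell$. The drift is stable and has range $\ell$. Grouping $\ell$ consecutive sites into one unit gives a translation-invariant system on a cycle.

Let $\Sigma(\omega)$ be half the complex covariance matrix of a mode. The Lyapunov equation gives
$$\Sigma_{jj'}=\frac{\delta_{jj'}}\nu,\qquad \Sigma_{zj}=\frac1{\alpha+\nu+\mathrm i(\sin\omega-j\nu)},\qquad \alpha\Sigma_{zz}=1+\nu\sum_j\operatorname{Re}\Sigma_{zj}\le2+\pi .$$
The last bound follows by comparing the sum with an integral.

Since $(1-\cos\omega)^\ell\Sigma_{zz}\le C$, the $\ell$-th spatial differences of $z$ have bounded variance. Each value of $z$ entering the drift of a unit is a fixed linear combination of that unit's own $\ell$ values and of such differences. Hence $M\le C$.

Let $\Pi=\Sigma^{-1}$. Because $\operatorname{Re}\Sigma_{zj}=(\alpha+\nu)|\Sigma_{zj}|^2$, the Schur complement $\Sigma_{zz}-\nu\sum_j|\Sigma_{zj}|^2$ lies between $1/\alpha$ and $C/\alpha$. Block inversion gives
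$$g_j:=\Pi_{jj}-\nu\asymp\frac{\nu^2\alpha}{\alpha^2+(\sin\omega-j\nu)^2},\qquad \Pi_{jj}\le C\nu .$$

Put $t=\omega-\arcsin(j\nu)$. For $|\omega|\le1$ we have $|\sin\omega-j\nu|\asymp|t|$. In this range we also have $\nu\le\alpha\le C(\nu+t^2)$, because $(j\nu)^{2\ell}\le\nu$. For $|\omega|\ge1$ we have $\alpha\ge c$. Thus $\int g_j\le C\nu^2$. Moreover $g_j\ge c\nu$ for $|t|\le\nu$, so $\int g_j^2\ge c\nu^3$. On a sufficiently long cycle, the same bounds hold for averages over the discrete frequencies.

Each Fourier coefficient of $g_j$ is at most $C\nu^2$ in modulus. The squared $L^2$ distance from $\Pi_{jj}$ to the trigonometric polynomials of degree $(r+1)\ell$ is therefore at least $c\nu^3-Cr\nu^4$. This is at least $c\nu^3/2$ if $\nu=c'/r$ with $c'$ small.

The $u_j$-component of the score at a site of unit $v$ has Fourier symbol $-\Pi_{j\cdot}$. Its conditional expectation given $x_{N_r[v]}$ is complex-linear, and its symbol is a row of trigonometric polynomials of degree at most $(r+1)\ell$. Any row vector $e$ satisfies $e\Sigma e^*\ge|e_j|^2/\Pi_{jj}$. So this component contributes at least $c\nu^2$ to (2). Summing over $j$ gives $J(v\mid B_r(v))\ge c\nu^{1+1/(2\ell)}\ge c\,r^{-1-\delta}$. ∎

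### 6.3 From the Fisher leak to the Shannon leak

*Proof of Proposition 5.* Write $J=J(A\mid B)$ and $j=d|A|$, and let $\mathbb B$ be the unit ball of $\mathbb R^j$.

**Step 1: shifts.** We use the coupling behind Wang's shift Harnack inequality [21]. Let $a$ be a vector supported on $A$. For $t\in[0,1]$, the process $x(t)+ta$ solves (1) with the additional drift $a+f(x(t))-f(x(t)+ta)$, whose norm is at most $C|a|$.

Girsanov's theorem removes this drift by a change of measure that preserves the initial law. Its density $\mathcal R$ satisfies $\mathbb E\mathcal R^2\le e^{C|a|^2}$. Under the new measure $x(1)+a$ has law $p$, so $\mathbb E[\mathcal R\mid x(1)=x]=p(x+a)/p(x)$. Therefore
$$\int\frac{p(x+a)^2}{p(x)}\,dx\le e^{C|a|^2}. \tag{7}$$

**Step 2: total variation.** Put $g_\mu=p(\cdot\mid\mu,b)$ and $\phi(\mu,b)=\int|\nabla_\mu p(\eta\mid\mu,b)|\,d\eta$. Then $\mathbb E\phi^2\le J$. The conditional density is in $W^{1,1}_{\mathrm{loc}}$, since $p_{A\cup B}$ is in $W^{1,1}$ and is locally bounded below. Integrating along segments, then using Cauchy–Schwarz and (7), gives
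$$\mathbb E\|g_{\mu+a}-g_\mu\|_1\le|a|\int_0^1\mathbb E\,\phi(\mu+ta,b)\,dt\le|a|e^{C|a|^2}\sqrt J .$$

Let $\bar g$ be the average of $g_{\mu'}$ over $\mu'\in\mathbb B$. It depends only on $b$. When $|\mu|\le R$,
$$\|g_\mu-\bar g\|_1\le|\mathbb B|^{-1}\int_{|a|\le2R}\|g_{\mu+a}-g_\mu\|_1\,da .$$
Since $p(\cdot\mid b)=\mathbb E[g_\mu\mid b]$, we obtain
$$\tau:=\mathbb E\|g_\mu-p(\cdot\mid b)\|_1\le2\,\mathbb E\|g_\mu-\bar g\|_1\le4\,\mathbb P(|\mu|>R)+Ce^{CR^2}\sqrt J .$$

**Step 3: entropy.** Let $Z=p(\mu\mid b,\eta)/p(\mu\mid b)$. Then $I(A\mid B)=\mathbb E\log Z$ and $\mathbb E(1-1/Z)_+=\tau/2$. We first bound a positive moment of $Z$.

As $\int_{\mathbb B}p(\mu+a\mid b,\eta)\,da\le1$, Cauchy–Schwarz gives
$$p(\mu\mid b,\eta)\le|\mathbb B|^{-2}\int_{\mathbb B}\frac{p(x)}{p(x+a)}\,da .$$
By (7), $\mathbb E\,p(\mu\mid b,\eta)\le C$.

Let $\gamma(\mu)$ be the probability density proportional to $(1+|\mu|)^{-j-1}$. Then $\mathbb E[\gamma(\mu)/p(\mu\mid b)]\le1$ and $\mathbb E\,\gamma(\mu)^{-1/(j+1)}\le C$. Hölder's inequality, applied to the three factors in
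$$Z=p(\mu\mid b,\eta)\cdot\frac{\gamma(\mu)}{p(\mu\mid b)}\cdot\frac1{\gamma(\mu)},$$
gives $\mathbb EZ^\theta\le C$ for $\theta=1/(j+3)$.

Finally, $\log Z\le C(1-1/Z)_+^{1/2}Z^{\theta/2}$. Cauchy–Schwarz yields $I(A\mid B)^2\le C\tau$. ∎

### 6.4 The construction on expanders

Let $G$ be an $(h,K)$-expander. Let $\Lambda$ be its graph Laplacian and $\Lambda^+$ the pseudo-inverse.

**Lemma 8.** *If $|S|\le(\Delta+1)^2K$, then the principal submatrix $(\Lambda^+)_{SS}$ has norm at most $C(\Delta,h)$.*

*Proof.* Write $\|\nabla g\|^2=\sum_{vw\in E}(g_v-g_w)^2$. It suffices to prove $\|g\|_{\ell^2(S)}\le C\|\nabla g\|$ for mean-zero $g$. By splitting $S$, we may assume $|S|\le K$.

Let $m$ be a median of $g$, and let $u$ be the positive or negative part of $g-m$. Let $t$ be the $K$-th largest value of $u$, and put $u_1=(u-t)_+$ and $u_2=\min(u,t)$. The support of $u_1$ has fewer than $K$ points. The nonempty superlevel sets of $u_2$ at positive levels have between $K$ and $n/2$ points. The co-area formula, with Minkowski's inequality in the second line, gives
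$$h\|u_1\|_2^2\le\sum_E|\nabla(u_1^2)|\le C\|u_1\|_2\|\nabla g\|,$$
$$hK^{1/4}\|u_2\|_4^3\le\sum_E|\nabla(u_2^3)|\le C\|u_2\|_4^2\|\nabla g\| .$$
Hence $\|u\|_{\ell^2(S)}\le\|u_1\|_2+K^{1/4}\|u_2\|_4\le C\|\nabla g\|$, and so $\|g-m\|_{\ell^2(S)}^2\le C\|\nabla g\|^2$. Averaging over all $S$ of size $K$, and using that $g$ has mean zero, gives $Km^2\le C\|\nabla g\|^2$. The claim follows. ∎

*Proof of Theorem 6.* Put $k=\lceil2\Delta/h\rceil$ and $\varepsilon=1/(16(k+1))$. Since $|N[S]|\ge(1+h/\Delta)|S|$ for $|S|\le K$, we have
$$k\,|N[S]|\ge(k+2)|S|\qquad(|S|\le K). \tag{8}$$
The remaining parameters will be fixed in the order
$$q,\quad\gamma,\quad Q,\quad\rho,\quad(\sigma,\tau),\quad\lambda,\quad R .$$
Each depends only on $\Delta,h,I_0$ and its predecessors. An integer matrix $T$ is chosen last, and all estimates in Steps 1–4 are uniform in $T$.

**Step 1: the system.** Unit $v$ has a clock $z_v\in\mathbb C$, sources $u_v\in\mathbb C^k$ and registers $y_v\in\mathbb C^{k+1}$. The rows $(v,l)$ of $T$ index registers and its columns $(w,j)$ index sources. Its entries lie in $\{1,\dots,q\}$ if $w\in N[v]$, and vanish otherwise. Define
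$$\psi(y)=\frac y{\sqrt{1+|y|^2}},\qquad \Phi_{vl}(u)=\prod_{w\in N[v]}\prod_{j=1}^k\psi(u_{wj})^{T_{vl,wj}} .$$

Fix a smooth Lipschitz *gate* $\chi:\mathbb C\to[0,1]$. For $|z|\ge1$, we require that $\chi(z)$ depend only on $\arg z$ and be positive exactly when $\arg z\in(-\varepsilon,0)$ modulo $2\pi$. With $\nu=1/(nR^2)$, consider
$$\begin{aligned}
dz&=(\mathrm i-\nu-\Lambda)z\,dt+\sqrt2\,dW,\\
du&=-\gamma u\,dt+\sqrt{2\gamma}\,dW',\\
dy_{vl}&=\big[-\sigma y_{vl}+\lambda\chi(z_v)\,\psi(\Phi_{vl}(u)-y_{vl})\big]dt+\sqrt{2\sigma}\,dW''_{vl}.
\end{aligned}$$
All real and imaginary parts of the noises are independent standard Brownian motions.

The drift is a stable linear map plus a bounded smooth Lipschitz term. There is therefore a unique stationary law, and it has all moments. We run the stationary process on the whole time axis. The clocks and the sources are independent of each other.

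The gated term points inwards when $|y_{vl}|\ge1$. For $\mathcal V=(|y_{vl}|^2-1)_+^3$, the generator applied to $\mathcal V$ is thus at most
$$\sigma(\nabla^2\mathcal V-y_{vl}\cdot\nabla\mathcal V)\le\sigma(C-\mathcal V).$$
So $\mathbb E|y_{vl}|^2$ is bounded by an absolute constant.

The real and imaginary parts of $z$ have covariance $(\Lambda+\nu)^{-1}$. By Lemma 8, $\mathbb E|z_v|^2\le2R^2+C$. After dividing $u$ by $\sqrt\gamma$ and $y$ by $\sqrt\sigma$, which changes no Shannon leak, we have an $L$-regular system with $L=L(\Delta,h,I_0)$.

**Step 2: the clocks agree.** Let $\zeta=n^{-1}\sum_vz_v(0)$ and $\theta=\arg\zeta\in[0,2\pi)$. Then $\zeta/R$ is a standard Gaussian in $\mathbb R^2$. For large $R$, the event
$$\mathcal E=\{|\zeta|\ge R^{3/4},\ 2\varepsilon\le\theta\le2\pi-2\varepsilon\}$$
has probability at least $1-\varepsilon$.

The process $\tilde z(t)=e^{-\mathrm it}z(t)$ solves $d\tilde z=-(\Lambda+\nu)\tilde z\,dt+\sqrt2\,d\tilde W$ for another Brownian motion $\tilde W$. Put $\xi_v=\sup_{-2\pi\le t\le0}|\tilde z_v(t)-\zeta|$, and call $v$ *in step* if $\xi_v\le\sqrt R$. We have
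$$\xi_v\le|z_v(0)-\zeta|+\int_{-2\pi}^0\big|((\Lambda+\nu)\tilde z(t))_v\big|\,dt+\sqrt2\sup_{-2\pi\le t\le0}|\tilde W_v(t)-\tilde W_v(0)| .$$

Let $|S|\le(\Delta+1)^2K$. Restricted to $S$, the Gaussian vectors in the first two terms have bounded covariance norm. For the first this is Lemma 8, and for the second the covariance is $\Lambda+\nu$. A centred Gaussian $X\in\mathbb R^j$ with covariance norm at most $C$ satisfies $\mathbb Ee^{a\|X\|_1}\le2^je^{Ca^2j/2}$. The last terms are independent over $v$ and have Gaussian tails.

By the inequalities of Hölder and Jensen, $\mathbb E\exp(\sum_{v\in S}\xi_v)\le e^{C|S|}$ with $C=C(\Delta,h)$. Therefore
$$\mathbb P(\text{no unit of }S\text{ is in step})\le e^{(C-\sqrt R)|S|}. \tag{9}$$

Let $0<\tau<\varepsilon/4$. For large $R$, on $\mathcal E$, a unit in step has $|z_v(t)|\ge1$ and phase within $\tau$ of $t+\theta$ throughout $[-2\pi,0]$. Its gate then satisfies
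$$\chi(z_v(t))\ge\chi_*>0\ \text{ on }[-\theta-3\tau,-\theta-2\tau],\qquad \chi(z_v(t))=0\ \text{ on }[-\theta+\tau,0]. \tag{10}$$
Here $\chi_*$ depends only on $\chi$ and $\tau$. The second interval contains $[-\varepsilon,0]$.

**Step 3: the registers record.** We claim that, given $\rho\in(0,1)$, the parameters $\sigma,\tau,\lambda,R$ can be chosen so that
$$\mathbb P\big(\mathcal E,\ |y_{vl}(0)-\Phi_{vl}(u(-\theta))|>\rho\big)\le\rho\qquad\text{for all }v,l. \tag{11}$$

Drop the indices, and write $\Phi(t)=\Phi_{vl}(u(t))$ and $\Phi_*=\Phi(-\theta)$. Let $a(t)=\int_{-2\pi}^t(-\sigma y\,dt'+\sqrt{2\sigma}\,dW'')$. Then $\hat y=y-a$ solves the ordinary differential equation
$$\frac{d\hat y}{dt}=\lambda\chi(z_v)\,\psi(\Phi-a-\hat y).$$

Choose $r_0\ge2$ large and $\sigma,\tau$ small so that, with probability at least $1-\rho/2$,
$$|y(-2\pi)|\le r_0,\qquad\sup_{[-2\pi,0]}|a|\le\rho/8,\qquad\sup_{|t+\theta|\le3\tau}|\Phi(t)-\Phi_*|\le\rho/8 .$$
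This choice is independent of $\lambda$ and $R$. Indeed, the moment bound on $y$ is absolute, and $u$ is stationary and independent of $\theta$.

Assume that these bounds and $\mathcal E$ hold, and that $v$ is in step. Since $\hat y$ always moves towards a point of modulus at most $2$, we have $|\hat y|\le r_0$ on $[-2\pi,0]$. For $|t+\theta|\le3\tau$, its target $\Phi-a$ is within $\rho/4$ of $\Phi_*$. At these times,
$$\frac d{dt}|\hat y-\Phi_*|\le-\frac{\lambda\chi(z_v)\,\rho}{4(r_0+3)}\qquad\text{whenever }|\hat y-\Phi_*|\ge\rho/2 .$$

By (10), a large $\lambda$ brings $\hat y$ within $\rho/2$ of $\Phi_*$ by time $-\theta-2\tau$. It stays there until time $-\theta+\tau$, and is then constant until time $0$. Hence $|y(0)-\Phi_*|\le\rho$. By (9), $v$ is in step with probability at least $1-\rho/2$ for large $R$. This proves (11).

**Step 4: the joint entropy is small.** For an integer $Q\ge2$, quantise phases by $[y]=\lfloor Q\arg y/2\pi\rfloor\in\mathbb Z/Q\mathbb Z$. Put $Y_{vl}=[y_{vl}(0)]$ and $U_{wj}=[u_{wj}(-\theta)]$.

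The vector $u(-\theta)$ is standard Gaussian, and $|\Phi_{vl}(u)|\ge\prod_{w\in N[v]}\prod_j|\psi(u_{wj})|^q$. We may therefore choose $\rho$ so that
$$(k+1)\big(\rho+\mathbb P(|\Phi_{vl}(u(-\theta))|\le Q\rho)\big)\le\varepsilon\qquad\text{for all }v,l .$$
By (11), with probability at least $1-2\varepsilon$, every register of $v$ has phase within $2\pi/Q$ of $\sum_{w,j}T_{vl,wj}\arg u_{wj}(-\theta)$. On this event, each coordinate of $Y_v-(TU)_v$ lies in $\{-1,\dots,qk(\Delta+1)\}$ modulo $Q$. Thus
$$\mathrm H(Y_v\mid U)\le C_1+2\varepsilon(k+1)\log Q,$$
where $C_1=\log2+(k+1)\log(qk(\Delta+1)+2)$ does not depend on $Q$.

From now on, $x$ denotes the state at time $0$. The chain rule gives
$$\frac1n\sum_v\mathrm H(Y_v\mid x_{V\setminus v})\le\frac{\mathrm H(Y)}n\le\frac{\mathrm H(U)+\mathrm H(Y\mid U)}n\le\big(k+2\varepsilon(k+1)\big)\log Q+C_1 . \tag{12}$$

**Step 5: local observations carry no information.** Put $\beta=q^{-k(\Delta+1)}$. Let $\varpi(a,a')$ be the density of $(u_w(-\varepsilon),u_w(0))$, and define
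$$\varpi_0(a,a')=\min_{\alpha\in\mathbb R^k}\varpi(a,e^{\mathrm i\alpha}a'),$$
where rotations act coordinatewise. As $\gamma\to\infty$, $\varpi_0$ converges pointwise to the product Gaussian density. By Fatou's lemma we can fix $\gamma$ so that $\int\varpi_0\ge1-\beta$.

Using independent auxiliary uniform variables, mark $w$ as *refreshed* with probability $(\varpi_0/\varpi)(u_w(-\varepsilon),u_w(0))$. The marks are independent of one another and of the clocks. Call $w$ *hidden* if it is refreshed and all units of $N[w]$ are in step. Let $\mathcal C$ be the sigma-algebra generated by the marks and the clock paths.

We claim that on $\mathcal E$, conditionally on $\mathcal C$, the law of $x$ is invariant under
$$(z,u,y)\mapsto(z,u,e^{\mathrm iT\alpha}y) \tag{13}$$
for every real vector $\alpha$ supported on the sources of hidden units.

First, $(z,u,y)\mapsto(z,e^{\mathrm i\alpha}u,e^{\mathrm iT\alpha}y)$ is a symmetry of the equations for every $\alpha$. By uniqueness, it preserves the law of the stationary process. It fixes the clocks and the marks, so it also preserves the conditional law.

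Second, condition further on the state at time $-\varepsilon$. The subsequent source paths of different units and the register noises remain independent. By (10), every register that reads a hidden unit $w$ has its gate closed on $[-\varepsilon,0]$. Thus $u_w(0)$ is conditionally independent of all other coordinates at time $0$. Its conditional density is proportional to $\varpi_0(u_w(-\varepsilon),\cdot)$, which is rotation invariant. So the rotation of the hidden sources can be undone without changing the law. This proves the claim.

For a real vector $g$ indexed by registers, its *support* is the set of units on which it is nonzero. Call $v$ *exposed* if some such $g$ is orthogonal to all columns of $T$ belonging to hidden units, and has a support that contains $v$ and has size at most $K$.

Suppose that $v$ is not exposed, $v\notin B$ and $|B|<K$. By linear duality, $\alpha\mapsto(T\alpha)_v$ maps
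$$\{\alpha\text{ supported on hidden units}:(T\alpha)_B=0\}$$
onto $\mathbb R^{k+1}$. On $\mathcal E$, (13) then lets us rotate $y_v$ arbitrarily while fixing $x_B$. Hence $Y_v$ is uniform given $x_B$ and $\mathcal C$, and
$$\min_{B\not\ni v,\ |B|<K}\mathrm H(Y_v\mid x_B)\ge\big(1-\varepsilon-\mathbb P(v\text{ exposed})\big)(k+1)\log Q . \tag{14}$$

**Step 6: choosing $T$.** Choose the nonzero entries of $T$ independently and uniformly from $\{1,\dots,q\}$. The hidden set is determined by the clocks, sources and marks, so it is independent of $T$.

Join two units if their distance is at most two. Different components of a support in this graph meet disjoint sets of columns of $T$. So an exposed unit $v$ has a witness $g$ with connected support. There are at most $(e\Delta^2)^m$ connected sets of size $m$ containing $v$.

Fix such a set $S$, with $m\le K$, and condition on the hidden set. Let $t$ be the number of hidden units in $N[S]$. We use a rank argument in the style of [22]. Reveal the corresponding $kt$ columns one at a time, and follow the space of vectors supported within $S$ that are orthogonal to the columns revealed so far.

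Suppose that this space contains a vector with support exactly $S$. The next column has a fresh random entry in a row where that vector is nonzero. So the dimension fails to drop with conditional probability at most $1/q$. The dimension can drop at most $(k+1)m$ times. By a union bound over the steps at which it fails to drop, a vector with support $S$ survives with probability at most
$$2^{kt}q^{(k+1)m-kt}\le\big(2^{k+2}/q\big)^m\,q^{kt'} .$$
Here $t'=|N[S]|-t$, and we used (8) and $q\ge2$.

We have $t'\le a_1+(\Delta+1)a_2$, where $a_1$ counts the unrefreshed units of $N[S]$ and $a_2$ counts the units of $N_2[S]$ that are not in step. Take $R$ large enough that (9) is at most $\beta^{|S|}$. Summing over the possible sets being counted gives $\mathbb E\beta^{-a_i}\le2^{(\Delta+1)^2m}$ for $i=1,2$. By independence, $\mathbb Eq^{kt'}\le4^{(\Delta+1)^2m}$.

The probability that $v$ is exposed, averaged over $T$, is therefore at most
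$$\sum_{m\ge1}\big(e\Delta^2\,2^{k+2}\,4^{(\Delta+1)^2}/q\big)^m .$$
Fix $q$ so that this sum is at most $\varepsilon$. Then some deterministic $T$ satisfies $n^{-1}\sum_v\mathbb P(v\text{ exposed})\le\varepsilon$, and we use this matrix.

**Step 7: conclusion.** Put
$$D_v=\min_{B\not\ni v,\ |B|<K}\mathrm H(Y_v\mid x_B)-\mathrm H(Y_v\mid x_{V\setminus v})\in[0,(k+1)\log Q].$$
Fix $Q$ with $\log Q\ge4\max(C_1,I_0)$. By (12) and (14),
$$\frac1n\sum_vD_v\ge\big(1-4\varepsilon(k+1)\big)\log Q-C_1\ge\tfrac12\log Q .$$
Hence $V_0=\{v:D_v\ge\frac14\log Q\}$ has at least $n/(4(k+1))$ elements.

If $v\in A\cap V_0$ and $|A\cup B|\le K$, the chain rule and data processing give
$$I(A\mid B)\ge I\big(v\mid(A\cup B)\setminus v\big)\ge D_v\ge I_0 .\qquad∎$$

### 6.5 Linear systems

We first note that statement (ii) of Theorem 1 holds for any class of $L$-regular systems over which
$$\frac1n\sum_vJ(v\mid B_r(v))\longrightarrow0\quad\text{uniformly as }r\to\infty. \tag{15}$$
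Indeed, by (6), the average of $J(A\mid B_r(A))$ over the balls $A=N_\ell[v]$ is at most $(\Delta+1)^\ell$ times the left side of (15). By Markov's inequality, this leak is uniformly small for all but $\varepsilon n$ centres. Proposition 5, together with $\mathbb P(|x_A|>R)\le|A|L^2/R^2$, then gives (ii).

*Proof of Proposition 7.* Let $f(x)=Fx$, so that $\|F\|\le L\sqrt{\Delta+1}$. The stationary law is $\mathcal N(0,\Sigma)$, where $F\Sigma+\Sigma F^\top=-2\,\mathrm{Id}$. With $\Pi=\Sigma^{-1}$, we have $s=-\Pi x$ and $\operatorname{tr}\Pi=-\operatorname{tr}F\le Cn$.

The same equation started from $\mathcal N(0,\mathrm{Id})$ has covariance
$$\Sigma_t=e^{tF}e^{tF^\top}+2\int_0^te^{t'F}e^{t'F^\top}dt' .$$
Let $\Pi_t=\Sigma_t^{-1}$, and consider the relative entropy of $\mathcal N(0,\Sigma)$ with respect to $\mathcal N(0,\Sigma_t)$,
$$\mathcal D(t)=\tfrac12\big(\operatorname{tr}(\Pi_t\Sigma)-nd+\log\det(\Sigma_t\Pi)\big)\ge0 .$$
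We have $\mathcal D(0)\le\frac12(\operatorname{tr}\Sigma+\operatorname{tr}\Pi)\le Cn$. Differentiation gives
$$\mathcal D'(t)=2\operatorname{tr}\Pi_t-\operatorname{tr}(\Pi_t^2\Sigma)-\operatorname{tr}\Pi=-\mathbb E|s+\Pi_tx|^2 .$$
So for every $t_0\ge1$ there is $t\le t_0$ with $\mathbb E|s+\Pi_tx|^2\le Cn/t_0$.

The spectrum of $\Sigma_t$ lies in a compact subinterval of $(0,\infty)$ that depends only on $\Delta,L,t_0$. Truncating the exponential series, and a Neumann series for the inverse, gives a polynomial $\tilde\Pi$ in $F$ and $F^\top$ with $\|\tilde\Pi-\Pi_t\|^2\le1/t_0$. Its degree $r$ depends only on $\Delta,L,t_0$.

The component $(\tilde\Pi x)_v$ depends only on $x_{N_r[v]}$. Thus (2) gives
$$\sum_vJ(v\mid B_r(v))\le\mathbb E|s+\tilde\Pi x|^2\le Cn/t_0,$$
which proves (15). ∎

### 6.6 The dichotomy

*Proof of Theorem 1.* **(i) ⇒ (ii).** Given $\delta>0$, delete at most $\delta n$ edges to leave components of size at most $K$. Let $\mathcal P$ be the partition into these components. Then $P(v)\subset N_K[v]$ and $|\partial\mathcal P|\le2\delta n$. By (4), the left side of (15) is at most $2\Delta L^4\delta$ for $r\ge K$. So (15) holds, and (ii) follows.

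**(ii) ⇒ (iii).** Take $\ell=0$, $\varepsilon\le1$ and $K=(\Delta+1)^r$.

**(iii) ⇒ (i).** Suppose that $\mathcal G$ is not hyperfinite. Then there is $\varepsilon_0\in(0,1]$ such that, for every $K$, some $G\in\mathcal G$ cannot be split into components of size less than $2K$ by deleting at most $\varepsilon_0n$ edges. Put $h=\varepsilon_0/14$.

We extract expanders from $G$ by repeated cutting, in the spirit of [23]. Start with $G$ as a single piece. Whenever a piece has at least $2K$ vertices and is not an $(h,K)$-expander, cut off a set $S$ that violates the defining inequality. Charge the deleted edges equally to the vertices of $S$, so that each pays at most $h\min(1,(K/|S|)^{1/4})$.

For a given vertex, the sizes of the successive sets in which it pays decrease by a factor of at least two. All but the last are at least $2K$. Its total payment is therefore at most $h\sum_{j\ge0}2^{-j/4}<7h$, and the procedure deletes at most $\varepsilon_0n/2$ edges.

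Every final piece either has fewer than $2K$ vertices or is an $(h,K)$-expander. The expanders contain more than $\varepsilon_0n/2$ edges, since otherwise deleting those edges too would contradict the choice of $G$. Hence they contain at least $\varepsilon_0n/\Delta$ vertices.

Place the system of Theorem 6, with $I_0=2$, independently on each expander. Give all remaining units independent Ornstein–Uhlenbeck dynamics. By independence, adding units from other pieces to a blanket does not change the leak. We obtain an $L$-regular system on $G$ in which at least $c\,\varepsilon_0n/\Delta$ units have no $1$-blanket with fewer than $K$ units. Neither $L$ nor $c$ depends on $K$, so (iii) fails. ∎
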